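# Power-Law Relaxation and Ageing in the Ising Ferromagnet on a Cayley Tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Glauber dynamics of the nearest-neighbor Ising ferromagnet on a Cayley tree of coordination $z$ with open boundaries, and prove that its glassy behavior survives the thermodynamic limit. It sets in exactly at the size-independent temperature given by $(z-1)\tanh^2(J/T_{SG})=1$. Below $T_{SG}$ we determine, up to constant factors, the remanent magnetization, the equilibrium autocorrelation, the a.c. susceptibility and the entropy of metastable states. All four follow power laws, with exponents fixed by a single growth rate. We also prove ageing, both after a quench from high temperature and after heating from the ground state. At and above $T_{SG}$, autocorrelations decay faster than any power of time.

## 1 Introduction

A Cayley tree keeps a finite fraction of its sites on its boundary, so a ferromagnet placed on it differs from its counterpart on the Bethe lattice. Let $z\ge3$ be the coordination, $J>0$ the coupling and $\beta=1/T$, and set

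$$b=z-1,\qquad \theta=\tanh\beta J,\qquad \kappa=b\theta^2 .$$

The central spin orders at $b\theta=1$. The whole tree never acquires a spontaneous magnetization, but its susceptibility diverges below the temperature $T_{SG}$ at which $\kappa=1$ [1]. The same temperature marks the spin-glass transition for random boundary conditions [2] and the onset of non-Gaussian magnetization fluctuations [3].

Mélin, Anglès d'Auriac, Chandra and Douçot [4] proposed that a tree of $n$ generations is glassy below a crossover temperature $T_g\sim J/\ln n$. They observed slow relaxation and ageing in simulations. Since $T_g\to0$ as $n\to\infty$, they regarded the glassiness as a finite-size effect.

Later work has concentrated on the longest relaxation time $\tau_n$ of a half-space-tree, that is, a rooted $b$-ary tree of height $n$. Berger, Kenyon, Mossel and Peres [5] proved that $\tau_n$ is bounded for $T>T_{SG}$, and that $\lambda=\lim\tau_n^{1/n}$ exists, with $\lambda\ge\kappa$. Ding, Lubetzky and Peres [6] proved that $\tau_n$ is polynomial in $n$ at $T_{SG}$. Monthus and Garel [7] studied $\lambda$ near zero temperature by renormalization. Plus boundaries and biased quenches of the Bethe lattice are treated in [8, 9].

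A single eigenvalue does not determine what is measured at finite times in a macroscopic sample. Logarithmic barriers have long been associated with algebraic relaxation [10], and there is a heuristic spectral criterion for ageing [11]. To our knowledge, neither power laws nor ageing have been proved for the Cayley tree. We prove both here, in zero field.

Consider a tree with $n$ generations and $N$ sites. Our main observable is

$$C(t,t_w)=\frac1N\sum_v\langle\sigma_v(t_w+t)\,\sigma_v(t_w)\rangle ,$$

averaged over the initial state and the thermal noise. Its connected version, which is the one defined in [4], is $\tilde C$, and its equilibrium value is $C_{eq}(t)$. We also consider:

- the magnetization per site $m(t)$, starting from the all-plus state;
- the complex linear susceptibility per site $\chi(\omega)$;
- the entropy $\Sigma(t)=N^{-1}\ln\operatorname{Tr}e^{tL}$ of states with lifetime $t$ [12], where $L$ is the Glauber generator.

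Below $T_{SG}$, the number of generations that have equilibrated by time $t$ is

$$\ell(t)=\max\{j:\tau_j\le t\}=(1+o(1))\,\frac{\ln t}{\ln\lambda},$$

with $\ell(t)=0$ for $t<1$.

Throughout, $A$ and $c$ are positive constants that depend only on $z$ and the temperatures, and may change from line to line. We write $f\lesssim g$ for $f\le Ag$, and $f\asymp g$ when both inequalities hold. Statements I and II hold for $t\ge1$ and $t+t_w\le c\tau_n$, uniformly in $n$. They therefore hold at all times $t\ge1$ in the thermodynamic limit.

**I. Power laws.** For $T<T_{SG}$,

$$m(t)\asymp\theta^{\ell(t)},\qquad C_{eq}(t)\asymp\theta^{2\ell(t)},\qquad |\chi(1/t)|\asymp\kappa^{\ell(t)},\qquad \Sigma(t)\asymp b^{-\ell(t)}. \tag{1}$$

Put $a=\ln\theta^{-2}/\ln\lambda$ and $\gamma=\ln\kappa/\ln\lambda$. Then the four quantities behave as $t^{-a/2}$, $t^{-a}$, $t^{\gamma}$ and $t^{-a-\gamma}$, up to $o(1)$ in the exponents. Eliminating $\ell(t)$ gives relations with no unknown parameter:

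$$C_{eq}(t)\asymp m(t)^2\asymp\Sigma(t)\,|\chi(1/t)| .$$

**II. Ageing.** Let $T<T_{SG}$. Call an initial law *symmetric* if it is invariant under the automorphisms of the tree. For every symmetric initial law,

$$\left|\frac{C(t,t_w)}{C_{eq}(t)}-1\right|\lesssim\left(\frac t{t_w}\right)^c\qquad(t\le t_w), \tag{2}$$

and the same holds for $\tilde C$. After a quench from equilibrium at any $T_0\in(T_{SG},\infty]$, we have $\tilde C=C$ and

$$\frac{|C(t,t_w)|}{C_{eq}(t)}\lesssim e^{zt_w}\kappa^{-\ell(t)/2}=e^{zt_w}\,t^{-\gamma/2+o(1)} . \tag{3}$$

Starting from the all-plus state, with $t_w\ge1$,

$$C(t,t_w)\asymp m(t)\,m(\min(t,t_w)), \tag{4}$$

and if moreover $b\theta^4>1$,

$$0\le\frac{\tilde C(t,t_w)}{C_{eq}(t)}\lesssim\left(\frac{t_w}t\right)^c\qquad(t\ge t_w). \tag{5}$$

**III. Sharpness.** For $T\ge T_{SG}$, every initial law, every $t_w$ and $n>t$,

$$|C(t,t_w)|\le m(t)\lesssim\exp(-ct^{c}). \tag{6}$$

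We first show that the relaxation times grow geometrically, and that each branch of the tree carries a slow variable. Next we bound the excess free energy and use symmetry to share it equally among the branches, in the spirit of the entropy method of hydrodynamics [13]. This gives I and III. For ageing we need one more estimate, which says that two sibling branches quickly lose memory of the difference between them. Two technical estimates are deferred to the appendices.

## 2 Time Scales on the Cayley Tree

### 2.1 Warm-Up: The Gibbs Measure and Its Dynamics

The leaves are at height $0$ and the center is at height $n$. There are $N_j\asymp Nb^{-j}$ sites at height $j$. A site $v$ of height $j<n$ has a parent $\bar v$. Together with its descendants it forms a half-space-tree $\Lambda_v$, which we call a $j$-branch.

The Gibbs measure $\mu$ is generated from the center outwards: each spin independently agrees with its parent with probability $(1+\theta)/2$. Its marginal on $\Lambda_v$ is therefore the Gibbs measure $\mu_j$ of an isolated $j$-branch. Given the spins outside $\Lambda_v$, the law of $\Lambda_v$ is

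$$\mu_j^\pm=(1\pm\theta\sigma_v)\,\mu_j ,$$

where the sign is $\sigma_{\bar v}$. Distinct $j$-branches are independent given the spins above them.

The spin at $v$ flips at rate $w_v=\frac12[1-\sigma_v\tanh(\beta J\sum_{u\sim v}\sigma_u)]$. Let $\sigma^v$ be the configuration $\sigma$ flipped at $v$, and let $\nabla_vf=f(\sigma^v)-f(\sigma)$. We set

$$Lf=\sum_vw_v\nabla_vf,\qquad P_t=e^{tL},\qquad \Gamma f=\sum_vw_v(\nabla_vf)^2=L(f^2)-2fLf,$$

$$\mathcal E(f,h)=-\mu(fLh),\qquad \mathcal D_U(f)=\sum_{v\in U}\mu\big((\nabla_vf)^2\big).$$

We write $\mathcal E(f)=\mathcal E(f,f)$, and omit $U$ when it contains all sites. The rates are bounded above and below, so $\mathcal E\asymp\mathcal D$. A subscript $j$ on $L$, $\Gamma$ or $\mathcal E$ refers to the isolated $j$-branch.

By definition, $\tau_j$ is the best constant in $\operatorname{Var}_{\mu_j}f\le\tau_j\mathcal E_j(f)$, and $\tau_0=1$. Such Poincaré inequalities extend to product measures, and their constants change by a bounded factor under a bounded change of density. Hence, if $U$ is a union of $j$-branches,

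$$\mu\big(\operatorname{Var}(f\mid\text{spins outside }U)\big)\lesssim\tau_j\,\mathcal D_U(f). \tag{7}$$

We also use the standard monotonicity properties of ferromagnets [14]. The Gibbs measures satisfy the FKG inequality. The evolutions from all initial states can be coupled so as to preserve the order of configurations. Finally, by Harris' theorem, increasing functions are positively correlated at any time after a deterministic start.

### 2.2 Growth of the Relaxation Time

From now on we assume $\kappa>1$, except in Sections 3.1 and 3.3. We claim that

$$\kappa^p\,\tau_j\lesssim\tau_{j+p}\le A^p\,\tau_j\qquad(j,p\ge0). \tag{8}$$

The measure $\mu_{j+1}$ has a density bounded above and below with respect to the product of one free spin and $b$ copies of $\mu_j$. Since $\tau_j\gtrsim1$, this gives the upper bound.

For the lower bound, let $o$ be the top site of an isolated $j$-branch, and define

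$$R_j=\sup_f\frac{\mu_j(f\sigma_o)^2}{\mathcal D(f)} .$$

By the Cauchy–Schwarz inequality, $R_j\lesssim\tau_j$. In a $(j+1)$-branch, take as test function the sum of $b$ copies of the optimal $f$, one on each sub-branch. The numerator is multiplied by $(b\theta)^2$ and the denominator by $b$. Thus $R_{j+1}\ge\kappa R_j$.

It remains to show that $\tau_j\lesssim R_j$. We use a decomposition of the variance of the type introduced in [8]. Reveal the spins of the branch one at a time, in order of decreasing height. For $v$ of height $i$, let $d_v=\mu_i(f\sigma_v)$, where the average is over $\Lambda_v$ with the outside spins fixed. Given the spins revealed before it, $\sigma_v$ is independent of all spins outside $\Lambda_v$. The martingale increment of $f$ at $v$ is therefore

$$(\sigma_v-\theta\sigma_{\bar v})\;\mu_j(d_v\mid\text{earlier spins}),$$

with the term $\theta\sigma_{\bar v}$ absent for $v=o$. Its mean square is at most $\mu_j(d_v^2)\le R_i\mathcal D_{\Lambda_v}(f)/(1-\theta)$. Each site lies in at most one branch of each height, so

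$$\operatorname{Var}_{\mu_j}f\lesssim\sum_{i\le j}R_i\,\mathcal D(f)\lesssim R_j\,\mathcal D(f).$$

Thus $\tau_j\asymp R_j$, and (8) follows.

We shall often use three consequences of (8):

- $\tau_{\ell(t)}\asymp t$ for $t\ge1$;
- multiplying $t$ by a constant changes $\ell(t)$ by a bounded amount;
- $\ell(t')-\ell(t)\ge c\ln(t'/t)-A$ for $t'\ge t\ge1$.

### 2.3 The Slow Variable of a Branch

Define

$$g_j=Z_j^{-1}(1-\tau_jL_j)^{-1}\sigma_o,\qquad Z_j=\mu_j\big(\sigma_o(1-\tau_jL_j)^{-1}\sigma_o\big).$$

The normalization has the variational form

$$Z_j=\sup_f\big[2\mu_j(f\sigma_o)-\mu_j(f^2)-\tau_j\mathcal E_j(f)\big].$$

Take the optimizer of $R_j$, centered and scaled so that $\mu_j(f\sigma_o)=1$. It satisfies $\mu_j(f^2)\le\tau_j\mathcal E_j(f)\lesssim1$, so a small multiple of it shows that $Z_j\gtrsim1$.

The resolvent is an average of the operators $e^{tL_j}$. Hence $g_j$ is odd and increasing, and

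$$|g_j|\lesssim1,\qquad|L_jg_j|\lesssim\frac1{\tau_j},\qquad\mathcal D(g_j)\lesssim\frac1{\tau_j},\qquad\mu_j(g_j\mid\sigma_o)=\sigma_o . \tag{9}$$

We write $g_v$ for this function evaluated on $\Lambda_v$. It is an unbiased estimate of $\sigma_v$ that changes only on the time scale $\tau_j$.

## 3 Relaxation of the Free Energy

### 3.1 Decay from an Arbitrary Initial State

This subsection applies at every temperature. Let $\nu_t=\rho_t\mu$ be the law at time $t$, and let $H(t)=\mu(\rho_t\ln\rho_t)$, which is $\beta$ times the excess free energy. Then $H(0)\lesssim N$ and

$$-\frac{dH}{dt}=\mathcal E(\rho_t,\ln\rho_t)\ge4\mathcal E(\sqrt{\rho_t})\gtrsim\mathcal D(\sqrt{\rho_t}). \tag{10}$$

Put $\bar\tau_j=\sum_{i\le j}\tau_i$. We claim that for every probability density $\rho$ and every $j<n$,

$$\mu(\rho\ln\rho)\lesssim Nb^{-j}+\bar\tau_j\,\mathcal D(\sqrt\rho). \tag{11}$$

Reveal the spins from the center outwards and apply the chain rule for relative entropy. Each site contributes at most a constant. This accounts for the $O(Nb^{-j})$ sites above height $j$.

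Now let $v$ have height $i\le j$. By convexity, its contribution can only increase if we condition on the set $\mathcal G$ of all spins outside $\Lambda_v$. This conditioning does not change the equilibrium law of $\sigma_v$. Put $\phi=\mu(\rho\mid\mathcal G,\sigma_v)^{1/2}$. The logarithmic Sobolev inequality for a single spin bounds the contribution by a constant times

$$\mu\big(\operatorname{Var}(\phi\mid\mathcal G)\big)\le\mu\big(\operatorname{Var}(\sqrt\rho\mid\mathcal G)\big)\lesssim\tau_i\,\mathcal D_{\Lambda_v}(\sqrt\rho).$$

The first inequality holds because $\phi$ and $\sqrt\rho$ have the same conditional second moment, while $\phi$ has the larger conditional mean. The second is (7). Summing over $v$ proves (11).

Combining (10) and (11), we obtain

$$H(t+\Delta)\le ANb^{-j}+e^{-\Delta/(A\bar\tau_j)}H(t).$$

A time $\Delta=A\bar\tau_j\ln2b$ thus improves the bound $2ANb^{1-j}$ to $2ANb^{-j}$. By induction,

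$$H(t)\lesssim Nb^{-j}\qquad\text{for }t\ge A\sum_{i\le j}\bar\tau_i . \tag{12}$$

When $\kappa>1$, the last sum is $\lesssim\tau_j$ by (8). We conclude that $H(t)\lesssim Nb^{-\ell(t)}$.

### 3.2 Local Consequences

Suppose now that the initial law is symmetric. Let $v$ have height $j$, and let $F$ be a function of $\Lambda_v$ and $\sigma_{\bar v}$. Apply the entropy inequality $\nu_t(\Phi)\le H(t)+\ln\mu(e^\Phi)$ to the sum of the copies of $F$ on all $j$-branches. Symmetry and conditional independence give

$$\nu_t(F)\le\frac{H(t)}{N_j}+\max_\pm\ln\mu_j^\pm(e^F). \tag{13}$$

Symmetry also shares the dissipation (10) equally among the branches, so

$$\int_t^\infty\mathcal D_{\Lambda_v}(\sqrt{\rho_r})\,dr\lesssim\frac{H(t)}{N_j}\lesssim b^{\,j-\ell(t)} . \tag{14}$$

We treat one layer at a time. Fix a height $i$. For $v$ of height $j\ge i$, let $x_v$ be the mean spin of the sites of $\Lambda_v$ at height $i$. We write $x_j$ when the choice of $v$ is immaterial, so that $x_i$ is a single spin. The rescaled variable $W_v=\theta^{i-j}x_v$ satisfies $\mu(W_v\mid\sigma_v)=\sigma_v$ and

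$$W_v-\theta\sigma_{\bar v}=\sum_{d=0}^{j-i}(b\theta)^{-d}\sum_{\substack{u\in\Lambda_v\\ \text{height }j-d}}(\sigma_u-\theta\sigma_{\bar u}).$$

This is a sum of martingale increments, of which $b^d$ have range $2(b\theta)^{-d}$. Hoeffding's lemma yields, for all real $\epsilon$,

$$\ln\mu_j^\pm\big(e^{\epsilon(W_v\mp\theta)}\big)\le\frac{\epsilon^2}2\sum_{d\ge0}\kappa^{-d}\lesssim\epsilon^2 . \tag{15}$$

In particular $\mu_j^\pm(e^{cW_v^2})\lesssim1$. Taking $F=cW_v^2$ in (13) gives $\nu_t(W_v^2)\lesssim1$ whenever $j\le\ell(t)$.

For larger $j$, the variable $x_j$ is an average of variables $x_{\ell(t)}$ if $i\le\ell(t)$, and it is bounded by $1$ in any case. Writing $\|f\|_t=\nu_t(f^2)^{1/2}$ and $y_+=\max(y,0)$, we have shown that

$$\|x_j\|_t\lesssim\theta^{(\min(j,\ell(t))-i)_+}. \tag{16}$$

The all-plus state is symmetric, so (16) bounds the magnetization $m_i(t)$ of the layer $i$ from that state. Monotonicity and spin-flip symmetry extend the bound to every initial configuration:

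$$\sup_\sigma|P_tx_j|=m_i(t)\lesssim\theta^{(\ell(t)-i)_+}. \tag{17}$$

### 3.3 At and Above $T_{SG}$

For $T\ge T_{SG}$ we have $\tau_j\lesssim(j+1)^p$ for some $p$, by [5, Theorem 1.4] and [6, Theorem 1]. So (12) holds with $j=\lfloor ct^{1/(p+2)}\rfloor$.

Inequality (13) is valid at all temperatures. Start from the all-plus state, and apply it on branches of height $j'=\lfloor j/2\rfloor$ to

$$F=b^{-j/4}\big(x_v-\theta^{j'+1-i}\sigma_{\bar v}\big).$$

The bracket is bounded and has mean zero under $\mu_{j'}^\pm$. Hence $m_i(t)\lesssim\theta^{j/4}+b^{-j/4}$ for $i\le j/4$. The other layers hold a fraction $O(b^{-j/4})$ of the sites, so $m(t)\lesssim e^{-cj}$.

Finally, $|C(t,t_w)|\le N^{-1}\sum_v\sup|P_t\sigma_v|=m(t)$. This proves (6).

## 4 Power Laws Below $T_{SG}$

In the rest of the paper $K=\ell(t)$, and $\|\cdot\|$ is the norm of $L^2(\mu)$.

### 4.1 Remanent Magnetization and Equilibrium Autocorrelation

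By reversibility, $C_{eq}(t)=N^{-1}\sum_v\|P_{t/2}\sigma_v\|^2$. Since $b\theta>1$ and $b\theta^2>1$, the bound (17) gives

$$m(t)\lesssim\sum_ib^{-i}\theta^{(K-i)_+}\lesssim\theta^K,\qquad C_{eq}(t)\lesssim\sum_ib^{-i}\theta^{2(K-i)_+}\lesssim\theta^{2K}.$$

For the lower bounds, take $i=0$ and a site $v$ of height $j=K+p$, where $p$ is a large constant. Both $x_v$ and $g_v$ are increasing. The FKG inequality, applied conditionally on $\sigma_v$, gives $\mu(x_vg_v)\ge\theta^j$.

We have $\|x_v\|\lesssim\theta^j$ by (15), and $\|g_v-P_tg_v\|^2\le t\,\mathcal E(g_v)$ by the spectral theorem. Therefore

$$\mu(x_vP_tg_v)\ge\theta^j\Big(1-A\sqrt{t/\tau_j}\Big)\ge\tfrac12\theta^j$$

once $p$ is large enough. Since $g_v$ is bounded, $\|P_tx_v\|\gtrsim\theta^K$. All leaves are equivalent, so the triangle inequality gives, for any leaf $u$,

$$m_0(t)\ge\|P_t\sigma_u\|\ge\|P_tx_v\|\gtrsim\theta^K. \tag{18}$$

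The leaves form a finite fraction of the sites, and the other layers contribute nonnegative terms. This proves the first two relations in (1).

### 4.2 Response to an A.C. Field

Let $M=\sum_v\sigma_v$, and let $\varrho$ be the spectral measure of $-L$ associated with $M/\sqrt N$. Linear response gives

$$\chi(\omega)=\beta\int\frac{E}{E+\mathrm i\omega}\,d\varrho(E).$$

The real and imaginary parts of the integrand each have constant sign. Adding their absolute values at $\omega=1/t$, we find

$$|\chi(1/t)|\asymp\int\frac{tE}{1+tE}\,d\varrho(E)=\frac1N\min_\Phi\Big[\|M-\Phi\|^2+t\,\mathcal E(\Phi)\Big].$$

The square root of the minimum is a seminorm in $M$, so we can bound it layer by layer. For the layer $i<n$, put $j=\max(i,K)$. Its total spin is $(b\theta)^{j-i}\sum_vW_v$, summed over the sites of height $j$, and we choose $\Phi=(b\theta)^{j-i}\sum_vg_v$.

The differences $W_v-g_v$ are conditionally independent and centered, with bounded variance. By (9), the bracket is $\lesssim(b\theta)^{2(j-i)}N_j$. The square roots of these bounds sum to $O((b\theta)^K\sqrt{N_K})$, and the central spin adds at most $1$. Hence $|\chi(1/t)|\lesssim\kappa^K$.

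Conversely, let $\mathcal G$ denote the spins above height $K$. Given its top spin $\sigma_v$, a $K$-branch has mean total spin $S\sigma_v$ with $S\ge(b\theta)^K$. By (7), for any $\Phi$,

$$N_K(b\theta)^{2K}(1-\theta^2)\le\mu\big(\operatorname{Var}(M\mid\mathcal G)\big)\lesssim\|M-\Phi\|^2+\tau_K\,\mathcal E(\Phi).$$

Since $\tau_K\le t$, this is the matching lower bound.

### 4.3 Counting the Metastable States

Let $Y_j(t)$ be the trace of the evolution operator of a $j$-branch whose parent is frozen. Suppressing the flips of some spins lowers the Dirichlet form. By the min-max principle it raises the trace, so $Y_{j+1}\le2Y_j^{\,b}$. Also, by (7),

$$Y_j(t+\Delta)-1\le e^{-c\Delta/\tau_j}\big(Y_j(t)-1\big).$$

Induction gives $Y_j(A\bar\tau_j)\le2$. Freezing all spins above height $j$ then shows that $\ln\operatorname{Tr}P_t\lesssim N_j$ for $t\ge A\bar\tau_j$. Thus $\Sigma(t)\lesssim b^{-K}$.

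For the lower bound, take $j=K+p$. To each choice of signs $y_v=\pm1$ at height $j$, associate

$$\phi_y=\prod_v(y_vg_v)_+ .$$

These $2^{N_j}$ functions have disjoint supports. By (9), each factor has a conditional second moment $\gtrsim1$ and a Dirichlet form $\lesssim1/\tau_j$. Conditional independence gives $\mathcal E(\phi_y)\lesssim(N_j/\tau_j)\|\phi_y\|^2$. By Jensen's inequality,

$$\operatorname{Tr}P_t\ge\sum_y\frac{\mu(\phi_yP_t\phi_y)}{\|\phi_y\|^2}\ge2^{N_j}e^{-AN_jt/\tau_j}.$$

For a large constant $p$ this gives $\Sigma(t)\gtrsim b^{-K}$, and completes the proof of (1).

## 5 Two-Time Correlations and Ageing

### 5.1 Decomposition over the Generations

Let the initial law be symmetric, and write $s=t_w$ and $k=\ell(s)$. For the fixed layer $i$, set

$$G_j=\langle x_v(s)\,x_v(s+t)\rangle=\nu_s(x_vP_tx_v),$$

where $v$ has height $j$. Then $C(t,s)$ is the average of the single-spin quantities $G_i$ over the layers, with weights $N_i/N\asymp b^{-i}$.

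Let $v,v'$ be siblings of height $j<K$, and put $X=x_v-x_{v'}$. The $b$ siblings are exchangeable, so

$$G_j-G_{j+1}=\frac{b-1}{2b}\,\nu_s(XP_tX).$$

We prove in Appendix A that

$$\|P_tX\|_s\lesssim\theta^{K-i}(b\theta)^{j-K}. \tag{19}$$

This gains a factor $(b\theta)^{j-K}$ over (17). By the Cauchy–Schwarz inequality,

$$|G_j-G_{j+1}|\lesssim\theta^{K-i}(b\theta)^{j-K}\|x_j\|_s\qquad(i\le j<K). \tag{20}$$

In addition, $|G_K|\lesssim\theta^{K-i}\|x_K\|_s$ by (17). Summing, we obtain

$$|G_i|\lesssim\theta^{K-i}\sum_{j=i}^K(b\theta)^{j-K}\|x_j\|_s\qquad(i\le K). \tag{21}$$

The two-time correlation is thus controlled by fluctuations at the single time $s$.

### 5.2 The Quasi-Equilibrium Regime

Let $s\ge t$ and $D=k-K\ge0$. Couple the process monotonically with a stationary copy and with the copies started from all plus and all minus. For any increasing function, the difference between the first two copies is bounded in absolute value by the difference between the last two.

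At time $s$, the mean absolute discrepancy between our process and the stationary one is therefore at most $2m_i(s)$ for $x_j$. For $P_tx_j$ it is at most $2m_i(s+t)$, and this second discrepancy never exceeds $2m_i(t)$. For $i\le j\le K$, we get

$$|G_j-G_j^{eq}|\le2m_i(t)m_i(s)+2\|x_j\|\sqrt{m_i(t)m_i(s+t)}\lesssim\theta^{2(K-i)}\,\theta^{D/2-(K-j)} .$$

Choose $j=\max(i,K-\lfloor D/4\rfloor)$. By (16) and (20),

$$|G_i-G_j|\lesssim\theta^{2(K-i)}\kappa^{-D/4},$$

and the same holds in equilibrium. Hence $|G_i-G_i^{eq}|\lesssim\theta^{2(K-i)}e^{-cD}$ for $i\le K$.

For $i>K$, the coupling gives $|G_i-G_i^{eq}|\lesssim\theta^{(k-i)_+}$ directly. These layers contribute $O(b^{-K}\theta^D)$. Summing over all layers,

$$|C(t,s)-C_{eq}(t)|\lesssim\theta^{2K}e^{-cD}.$$

Since $C_{eq}(t)\asymp\theta^{2K}$ and $D\ge c\ln(s/t)-A$, this proves (2). By (17), the product of means subtracted in $\tilde C$ is $O(\theta^{2k})=O(\theta^{2K}\theta^{2D})$. So (2) also holds for $\tilde C$.

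### 5.3 Quench from High Temperature

Let $\nu_0$ be the Gibbs measure at $T_0>T_{SG}$. All odd functions then have mean zero at all times. By [5, Theorem 1.4] and the product argument of Section 2.2, $\nu_0$ satisfies a Poincaré inequality with a constant independent of $n$.

Put $\delta_u(f)=\sup|\nabla_uf|$. In two coupled copies, a new disagreement can arise only next to an existing one, and at rate at most $1$. This gives the usual bound [14]

$$\delta_u(P_rf)\le\sum_v(e^{r\mathsf A})_{uv}\,\delta_v(f),$$

where the adjacency matrix $\mathsf A$ has norm at most $z$. Since $\sum_u\delta_u(x_j)^2=4b^{i-j}$, we obtain

$$\|x_j\|_s^2=\operatorname{Var}_{\nu_0}(P_sx_j)+\int_0^s\nu_r(\Gamma P_{s-r}x_j)\,dr\lesssim e^{2zs}\,b^{i-j}.$$

Insert this into (21). Because $b\theta>\sqrt b$, the term $j=K$ dominates, and

$$|G_i|\lesssim e^{zs}\,\theta^{K-i}\,b^{-(K-i)/2}.$$

The sum over $i\le K$ with weights $b^{-i}$ is again geometric, and the higher layers contribute $O(b^{-K})$. Thus

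$$|C(t,s)|\lesssim e^{zs}\,\theta^Kb^{-K/2}=e^{zs}\,\theta^{2K}\kappa^{-K/2},$$

which is (3). This is a tree version of the Fisher–Huse inequality; our use of the Cauchy–Schwarz inequality follows Yeung, Rao and Desai [15].

### 5.4 Heating from the Ground State

Put $q=\min(k,K)$. For any symmetric initial law and $i\le K$, (16) and (21) give

$$|G_i|\lesssim\theta^{K-i}\theta^{(q-i)_+}.$$

Summing over the layers yields $|C(t,s)|\lesssim\theta^{K+q}$.

From the all-plus state, Harris' theorem gives $G_i\ge m_i(s)m_i(s+t)\ge0$. If $s/t$ is at most a large constant, the leaves and (18) supply the matching lower bound. Otherwise (2) supplies it. This proves (4). A two-time law of the same form is known for the two-dimensional XY model heated from its ground state [16].

We turn to the connected correlation, with $1\le s\le t$. For $i\le K$, put $j=\max(i,k)$. We prove in Appendix B that

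$$\delta:=m_i(t)-m_i(t+s)\lesssim\theta^{j-i}\,b^{(j-K)/2}. \tag{22}$$

The function $Q=m_i(t)-P_tx_j$ satisfies $0\le Q\le2m_i(t)$ and $\nu_s(Q)=\delta$. Moreover,

$$G_j-m_i(s)m_i(s+t)=\nu_s\big((m_i(s)-x_j)\,Q\big).$$

Let $W=\theta^{i-j}x_j$ and $B=1+K-j$. We have $m_i(s)\lesssim\theta^{j-i}$ and $-W\le B+(-W-B)_+$. The last term is a decreasing function, and $\nu_s$ stochastically dominates $\mu$. By (15), its mean is $O(e^{-cB^2})$. Therefore

$$G_j-m_i(s)m_i(s+t)\lesssim\theta^{j-i}\big(B\delta+m_i(t)e^{-cB^2}\big)\lesssim B\,\theta^{2(j-i)}b^{(j-K)/2}.$$

By (16) and (20), $|G_i-G_j|\lesssim\theta^{2(j-i)}b^{j-K}$, which obeys the same bound. Summing over the layers, with $O(b^{-K})$ from $i>K$, we obtain

$$0\le\tilde C(t,s)\lesssim(1+K-k)\,\theta^{2k}b^{(k-K)/2}=\theta^{2K}\,(1+K-k)\,(b\theta^4)^{-(K-k)/2}.$$

For $b\theta^4>1$ this proves (5).

## 6 Discussion

We have shown that the ferromagnet on a Cayley tree undergoes a sharp dynamical transition in the thermodynamic limit, visible in quantities averaged over all sites. For $z=3$ it occurs at $T_{SG}\simeq1.13J$, whatever the size of the tree. The simulations of [4] found ageing at $\beta J=2$ and none at $\beta J=0.5$, and these values lie on opposite sides of the transition. The scale $T_g$ retains a static meaning: it is where the correlation $\theta^n$ between the center and the leaves becomes of order one.

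Known results on $\lambda$ translate directly into the temperature dependence of the exponents. As $T\to0$, $\ln\lambda$ is of order $\beta J$ [5], so $a$ is of order $e^{-2\beta J}/\beta J$. Near the transition, $\ln\lambda$ is of order $T_{SG}-T$ [6], so $a$ diverges as $(T_{SG}-T)^{-1}$.

After a quench from high temperature, (2) and (3) show that $C/C_{eq}$ tends to $1$ as $t_w\to\infty$ at fixed $t$, and to $0$ as $t\to\infty$ at fixed $t_w$. At a large fixed lag $t$, the autocorrelation grows by at least a power of $t$ as $t_w$ increases from $c\ln t$ to $At$. This growth with the waiting time is the signature of ageing reported in [4]. From the ground state, (2), (4) and (5) locate the end of the stationary regime at $t\asymp t_w$.

Three questions remain open. For the high-temperature quench, we have located the end of the stationary regime only between $ct_w$ and $e^{At_w}$. The connected bound (5) is proved only for $b\theta^4>1$, that is $T\lesssim0.82J$ when $z=3$, whereas all the other low-temperature results hold up to $T_{SG}$. Finally, we have not computed $\lambda$, nor removed the $o(1)$ terms that arise when $\ell(t)$ is expressed through $\ln t$.

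## Appendix A

We prove (19). For $s\le r\le s+t$, put $\psi_r=P_{s+t-r}X$ and $y(r)=\nu_r(\psi_r^2)$. We wish to bound $y(s)$. Differentiation gives

$$y'(r)=\nu_r(\Gamma\psi_r)\ge0 .$$

By (17), $|\psi_r|\le B:=A\theta^{K-i}$ for $r\le r_1:=s+3t/4$.

Let $U=\Lambda_v\cup\Lambda_{v'}$. The exchange of the two branches is an automorphism that fixes every site outside $U$. It preserves $\rho_r$ and changes the sign of $\psi_r$. Consequently $f=\psi_r\sqrt{\rho_r}$ has conditional $\mu$-mean zero given the spins outside $U$.

Apply (7) to $f$, using

$$\nabla_uf=\sqrt{\rho_r}\,\nabla_u\psi_r+\psi_r(\sigma^u)\,\nabla_u\sqrt{\rho_r}.$$

With $I(r)=\mathcal D_U(\sqrt{\rho_r})$ and $\tau=A\tau_j$, this gives

$$y(r)=\mu(f^2)\le\tau\big(y'(r)+B^2I(r)\big)\qquad(s<r\le r_1).$$

We integrate this inequality backwards from $r_1$:

$$y(s)\le y(r)\le B^2e^{-(r_1-r)/\tau}+B^2\int_r^{r_1}e^{-(r'-r)/\tau}I(r')\,dr' .$$

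Now average over $r\in[s+t/4,\,s+t/2]$ and use (14):

$$y(s)\le B^2e^{-t/(4\tau)}+\frac{4\tau B^2}t\int_{s+t/4}^\infty I(r')\,dr'\lesssim B^2\Big(e^{-t/(4\tau)}+\frac\tau t\,b^{j-K}\Big).$$

By (8), $t/\tau\gtrsim\kappa^{K-j}$. Since $\kappa b=(b\theta)^2$, both terms are $\lesssim B^2(b\theta)^{2(j-K)}$. This is (19).

## Appendix B

We prove (22). Here $i\le j\le K$ and $s\lesssim\tau_j$. Fix $v$ of height $j$, and put $\eta=b^{j-K}\le1$. From the all-plus state,

$$\theta^{i-j}m_i(r)=\nu_r(W_v-g_v)+\nu_r(g_v).$$

The function $W_v-g_v$ is centered under $\mu_j^\pm$. By (9) and (15), its logarithmic moment generating function is $O(\epsilon^2)$. Applying (13) to $\pm\sqrt\eta\,(W_v-g_v)$ gives

$$|\nu_r(W_v-g_v)|\lesssim\sqrt\eta\qquad(r\ge t).$$

It remains to bound the change in $\nu_r(g_v)$. For a function $h$ of $\Lambda_v$, detailed balance and the Cauchy–Schwarz inequality give

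$$|\mathcal E(f^2,h)|=\Big|\sum_{u\in\Lambda_v}\mu(w_uf\,\nabla_uf\,\nabla_uh)\Big|\le\mathcal D_{\Lambda_v}(f)^{1/2}\,\mu(f^2\Gamma h)^{1/2}. \tag{23}$$

The same inequality holds on the isolated branch. There, for any $f$, the quantity $V=\mu_j(f^2\Gamma_jg_j)$ satisfies

$$V=-\mathcal E_j(f^2,g_j^2)-2\mu_j(f^2g_jL_jg_j)\lesssim\sqrt{\mathcal D(f)\,V}+\frac{\mu_j(f^2)}{\tau_j},$$

where we used (9) and $\Gamma_j(g_j^2)\lesssim\Gamma_jg_j$. Hence $V\lesssim\mathcal D(f)+\mu_j(f^2)/\tau_j$.

Apply this to $f=\sqrt{\rho_r}$ with the spins outside $\Lambda_v$ fixed. Replace $\mu_j$ by $\mu_j^\pm$ and the isolated rates by the true ones, at the cost of a constant, and average over the outside spins. With $I(r)=\mathcal D_{\Lambda_v}(\sqrt{\rho_r})$, we find

$$\nu_r(\Gamma g_v)\lesssim I(r)+\frac1{\tau_j}.$$

Now $d\nu_r(g_v)/dr=-\mathcal E(\rho_r,g_v)$, and $\int_t^\infty I\lesssim\eta$ by (14). So (23) gives

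$$|\nu_{t+s}(g_v)-\nu_t(g_v)|\lesssim\int_t^{t+s}\Big(I+\sqrt{I/\tau_j}\Big)dr\lesssim\eta+\sqrt{\eta s/\tau_j}\lesssim\sqrt\eta .$$

Together with the bound on $\nu_r(W_v-g_v)$, this proves (22).
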